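\documentclass{article}
\usepackage{amsmath,amssymb}
\title{\bf The duality transformation for\\
multiple elliptic hypergeometric series\\
{\large --- A proof by one partial fraction expansion ---}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ep}{\epsilon}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the duality transformation of
Kajihara--Noumi and Rosengren for multiple elliptic hypergeometric
series. It is an induction on the total degree, in which one function of
one variable is shown to have no poles. The elliptic, trigonometric and
rational cases are obtained together, for general parameters, from the
Riemann relation alone.
\end{abstract}

\section*{Introduction}

In this paper we give a short proof of the {\em duality transformation},
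which equates an elliptic hypergeometric sum over $m$ indices with a sum
over $n$ indices of the same total degree $N$. We keep $m$ and $n$ fixed
and use induction on $N$. The induction step concerns one explicit
function $F(t)$. Some of its poles cancel in pairs, and the residues at
the others vanish by the identity of degree $N-1$. A classical partial
fraction expansion then gives $F=0$, and at a suitable value of $t$ this
is the identity of degree $N$.

The transformation was found by Kajihara \cite{K} for basic
hypergeometric series. Its elliptic form is due to Kajihara--Noumi
\cite[Theorem 2.2]{KN} and, independently, to Rosengren
\cite[Theorem 3.1]{R2}. In \cite{KN}, the Frobenius determinant is used to
prove an identity for sums over subsets. A multiple principal
specialization turns this into the theorem for a discrete set of
parameters. The general case follows by a continuation argument, which
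uses quasi-periodicity and the classification of the solutions of the
Riemann relation. (See \cite{HLNR} for an extension along the same route,
and \cite{MO} for other treatments of the subset identity.) The proof in
\cite{R2} is an induction on one of the two dimensions. Its initial case
is the elliptic Jackson summation of type $A$ from \cite{R1}, and its
induction step creates and then removes three auxiliary summations. There
are also approaches through multiple contour integrals and wall-crossing;
see \cite{OS,Y} for the basic case and \cite{LNP} for an elliptic contour
argument. The proof below needs no determinant, summation theorem or
multiple integral, and no continuation from discrete parameters. Its one
tool is proved in Section 1 in a few lines.

Several of the ideas used here come from earlier work. Induction on $N$
with the same partial fraction expansion is Rosengren's method for the
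Jackson summation \cite[Theorem 5.1]{R1}, which is the case $n=1$. The
closest argument in outline is that of
Belousov--Derkachov--Kharchev--Khoroshkin \cite{BDKK} for a different
identity, due to Langer--Schlosser--Warnaar \cite{LSW}: there too, one
family of poles cancels in pairs and another is removed by induction on
the degree. The cancellation between terms of adjacent degrees that we
use is the mechanism of Nekrasov's $qq$-characters \cite{N}; for vortex
sums and their dualities see Haouzi \cite{H}. What we have not found in
the literature is the use of the function \eqref{eq:F} and of its value
\eqref{eq:value} to close the induction. With this choice, every
computation compares two summands that differ by a single step.

\section{From the Riemann relation to partial fractions}

Let $[x]$ be an odd entire function, not identically zero, such that
\begin{equation}\label{eq:Riemann}
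\begin{split}
&[x+y][x-y][u+v][u-v]\\
&\quad=[x+u][x-u][y+v][y-v]-[x+v][x-v][y+u][y-u].
\end{split}
\end{equation}
The Weierstrass sigma function, $\sin(\pi x)$ and $x$ are examples.

Fix a finite set $Z\subset\mathbb{C}$ such that $[z-z']\ne0$ for distinct
$z,z'\in Z$. By a {\em product of weight $\lambda$ on $Z$} we mean a
function
\begin{equation}\label{eq:prod}
f(t)=C\prod_{j=1}^{M}\frac{[t-w_j]}{[t-z_j]},
\qquad \sum_{j=1}^{M}(z_j-w_j)=\lambda,
\end{equation}
where $M\ge1$, $C,w_j\in\mathbb{C}$, and $z_1,\ldots,z_M$ are distinct
points of $Z$. For $z\in Z$ we normalize the residue as
\[
\res_z f=\lim_{t\to z}\,[t-z]f(t).
\]
It equals $C\prod_j[z_i-w_j]\big/\prod_{j\ne i}[z_i-z_j]$ at $z=z_i$, and
is zero at the other points of $Z$.

\begin{lem}[Partial fraction expansion]\label{lem:pf}
If $F$ is a finite sum of products of the same weight $\lambda$ on $Z$,
then
\begin{equation}\label{eq:pf}
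[\lambda]\,F(t)=\sum_{z\in Z}\frac{[t-z+\lambda]}{[t-z]}\,\res_z F.
\end{equation}
\end{lem}
This formula is classical \cite[p.~451]{WW}; we recall the argument of
\cite[Section 4]{R1}. By linearity it is enough to treat one product
\eqref{eq:prod}, and by continuity we may take the $w_j$ generic. Put
$K_\alpha(t)=[t+\alpha]/([\alpha][t])$, so that $f$ is a constant multiple
of $\prod_jK_{z_j-w_j}(t-z_j)$. We have
\[
K_\alpha(p)K_\beta(q)
=K_\beta(q-p)\,K_{\alpha+\beta}(p)+K_\alpha(p-q)\,K_{\alpha+\beta}(q),
\]
since after clearing denominators this is \eqref{eq:Riemann} with
\[
(x+y,\ x-y,\ u+v,\ u-v)=(p+\alpha,\ q+\beta,\ \alpha+\beta,\ p-q).
\]
For $p=t-z_i$ and $q=t-z_j$, the difference $p-q$ is independent of $t$.
Induction on $M$ therefore gives $f(t)=\sum_iC_iK_\lambda(t-z_i)$ with
constants $C_i$. Taking residues, we find $C_i=\res_{z_i}f$, which proves
the lemma.

\section{The duality transformation in symmetric form}

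Fix $\delta\in\mathbb{C}$ with $[p\delta]\ne0$ for $p=1,2,\ldots$, and
positive integers $m,n$. Unless stated otherwise, the indices $i,j$ run
over $\{1,\ldots,m\}$, the indices $k,l$ over $\{1,\ldots,n\}$, and $r$
over $\{1,\ldots,m+n\}$. We write $\mathbb{N}=\{0,1,2,\ldots\}$ and
\[
[u]_p=[u][u+\delta]\cdots[u+(p-1)\delta]\qquad(p\in\mathbb{N}).
\]
For a vector $x$ of any length, $|x|$ is the sum of its entries and
$\Delta(x)=\prod_{i<j}[x_i-x_j]$. The unit vectors are denoted by $\ep_i$.
The two rules we need for these symbols are
\begin{equation}\label{eq:rules}
[u]_{p+1}=[u]_p\,[u+p\delta]=[u]\,[u+\delta]_p,
\qquad
\frac{\Delta(x+\ep_i\delta)}{\Delta(x)}
=\prod_{j\ne i}\frac{[x_i-x_j+\delta]}{[x_i-x_j]}.
\end{equation}

\begin{thm}[Duality transformation \cite{KN,R2}]\label{thm:main}
Let $a\in\mathbb{C}^m$ and $b\in\mathbb{C}^n$ satisfy $|a|=|b|$, and let
$N\in\mathbb{N}$. Then
\begin{equation}\label{eq:main}
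\begin{split}
&\sum_{\mu\in\mathbb{N}^m,\,|\mu|=N}
\frac{\Delta(x+\mu\delta)}{\Delta(x)}
\prod_{i,j}\frac{[x_i-x_j+a_j]_{\mu_i}}{[x_i-x_j+\delta]_{\mu_i}}
\prod_{i,k}\frac{[x_i+y_k-b_k]_{\mu_i}}{[x_i+y_k]_{\mu_i}}\\
&=\sum_{\nu\in\mathbb{N}^n,\,|\nu|=N}
\frac{\Delta(y+\nu\delta)}{\Delta(y)}
\prod_{k,l}\frac{[y_k-y_l+b_l]_{\nu_k}}{[y_k-y_l+\delta]_{\nu_k}}
\prod_{k,i}\frac{[y_k+x_i-a_i]_{\nu_k}}{[y_k+x_i]_{\nu_k}}
\end{split}
\end{equation}
for all $x\in\mathbb{C}^m$, $y\in\mathbb{C}^n$ at which no denominator
vanishes.
\end{thm}
The two sides are the series $\Phi^{m,n}_N$ and $\Phi^{n,m}_N$ of
\cite{KN}. As in \cite{R2}, we collect the numerator parameters into one
vector
\[
c=(a_1-x_1,\ldots,a_m-x_m,\ y_1-b_1,\ldots,y_n-b_n)\in\mathbb{C}^{m+n}
\]
and use $(x,y;c)$ as variables. The summands of \eqref{eq:main} become
\begin{align}
A_\mu(x,y;c)&=\frac{\Delta(x+\mu\delta)}{\Delta(x)}
\prod_{i}\frac{\prod_r[x_i+c_r]_{\mu_i}}
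{\prod_j[x_i-x_j+\delta]_{\mu_i}\prod_l[x_i+y_l]_{\mu_i}},
\label{eq:A}\\
B_\nu(x,y;c)&=\frac{\Delta(y+\nu\delta)}{\Delta(y)}
\prod_{k}\frac{\prod_r[y_k-c_r]_{\nu_k}}
{\prod_l[y_k-y_l+\delta]_{\nu_k}\prod_j[y_k+x_j]_{\nu_k}}.
\label{eq:B}
\end{align}
Setting $D_N=\sum_{|\mu|=N}A_\mu-\sum_{|\nu|=N}B_\nu$, we can restate
Theorem \ref{thm:main} as
\begin{equation}\label{eq:goal}
D_N(x,y;c)=0\qquad\text{whenever}\quad |x|+|c|=|y|.
\end{equation}

\section{Passage from degree $N-1$ to degree $N$}

We have $D_0=1-1=0$. Let $N\ge1$, and assume \eqref{eq:goal} for $N-1$.
Take a point $(x,y;c)$ that misses the balancing condition by one step:
\begin{equation}\label{eq:off}
|x|+|c|=|y|+\delta.
\end{equation}
We shall show that $D_N(x,y;c-\ep_1\delta)=0$, which is \eqref{eq:goal} for
$N$. Since \eqref{eq:off} can be solved for $c_{m+n}$, the variables
$x,y,c_1$ are unconstrained, and by continuity we may take them generic.

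Writing $A_\mu$, $B_\nu$ for the values at $(x,y;c)$, we put
\begin{align*}
f_\mu(t)&=A_\mu\prod_j\frac{[t-x_j+\delta]}{[t-x_j-(\mu_j-1)\delta]}
&&(|\mu|=N),\\
g_\mu(t)&=A_\mu\,
\frac{\prod_r[t+c_r]}{\prod_j[t-x_j-\mu_j\delta]\,\prod_l[t+y_l]}
&&(|\mu|=N-1),\\
h_\nu(t)&=B_\nu\prod_l\frac{[t+y_l+\nu_l\delta]}{[t+y_l]}
&&(|\nu|=N),
\end{align*}
and
\begin{equation}\label{eq:F}
F(t)=\sum_{|\mu|=N}f_\mu(t)-\sum_{|\mu|=N-1}g_\mu(t)
-\sum_{|\nu|=N}h_\nu(t).
\end{equation}
The factors of $f_\mu$ with $\mu_j=0$ and those of $h_\nu$ with $\nu_l=0$
equal $1$ and may be omitted. Every term of $F$ is then a product of
weight $N\delta$ on the set
\[
Z=\{x_i+p\delta\mid 1\le i\le m,\ 0\le p<N\}\cup\{-y_1,\ldots,-y_n\}.
\]
Indeed, the three weights are $|\mu|\delta$,\ \
$|\mu|\delta+|x|+|c|-|y|$ and $|\nu|\delta$, respectively. The set $Z$
satisfies the hypothesis of Section 1, by the assumption on $\delta$ and
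the genericity of $x,y$. We now check that all residues of $F$ vanish.

\subsection*{\normalsize Residues at $x_i+p\delta$}

Let $z=x_i+p\delta$. The terms with $[t-z]$ in the denominator come in
pairs $f_{\mu+\ep_i}$, $g_\mu$, where $|\mu|=N-1$ and $\mu_i=p$. For such
$\mu$, \eqref{eq:A} and \eqref{eq:rules} give
\begin{equation}\label{eq:ratio}
A_{\mu+\ep_i}=A_\mu\,
\frac{\prod_r[z+c_r]}{\prod_j[z-x_j+\delta]\,\prod_l[z+y_l]}\,
\prod_{j\ne i}\frac{[z-x_j-(\mu_j-1)\delta]}{[z-x_j-\mu_j\delta]}.
\end{equation}
This says exactly that $\res_zf_{\mu+\ep_i}=\res_zg_\mu$. Hence
$\res_zF=0$.

\subsection*{\normalsize Residues at $-y_k$}

The terms with $[t+y_k]$ in the denominator are the $g_\mu$ with
$|\mu|=N-1$ and the $h_{\nu+\ep_k}$ with $|\nu|=N-1$. Put
\[
y'=y+\ep_k\delta,\qquad
\rho=\frac{\prod_r[y_k-c_r]}{\prod_j[y_k+x_j]\,\prod_{l\ne k}[y_k-y_l]}.
\]
In the residue of $g_\mu$, we change the sign of the argument in each of
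the $2(m+n)-1$ remaining brackets. With \eqref{eq:rules} this gives
\begin{equation}\label{eq:resg}
\res_{-y_k}g_\mu
=-\rho\,A_\mu\prod_j\frac{[x_j+y_k]}{[x_j+y_k+\mu_j\delta]}
=-\rho\,A_\mu(x,y';c).
\end{equation}
Next, since $y+(\nu+\ep_k)\delta=y'+\nu\delta$, formulas \eqref{eq:B} and
\eqref{eq:rules} give
\begin{align*}
B_{\nu+\ep_k}=B_\nu(x,y';c)\,\frac{\Delta(y')}{\Delta(y)}
&\cdot\frac{\prod_r[y_k-c_r]}
{[(\nu_k+1)\delta]\,\prod_{l\ne k}[y_k-y_l+\delta]\,\prod_j[y_k+x_j]}\\
&\cdot\prod_{l\ne k}\frac{[y_l-y_k]}{[y_l-y_k+\nu_l\delta]}.
\end{align*}
Here the long fraction comes from the $k$th factor of the outer product in
\eqref{eq:B}, and the second line from its other factors. Inserting the
value of $\Delta(y')/\Delta(y)$, we obtain
\begin{equation}\label{eq:resh}
\res_{-y_k}h_{\nu+\ep_k}
=B_{\nu+\ep_k}\,[(\nu_k+1)\delta]
\prod_{l\ne k}\frac{[y_l-y_k+\nu_l\delta]}{[y_l-y_k]}
=\rho\,B_\nu(x,y';c).
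\end{equation}
By \eqref{eq:off} we have $|x|+|c|=|y'|$. Thus \eqref{eq:resg},
\eqref{eq:resh} and the induction hypothesis yield
\[
\res_{-y_k}F=\rho\,D_{N-1}(x,y';c)=0.
\]

\subsection*{\normalsize The value at $-c_1$}

As $[N\delta]\ne0$, Lemma \ref{lem:pf} shows that $F$ is identically zero.
Now set $t=-c_1$. Every $g_\mu$ vanishes there, and by \eqref{eq:rules}
\begin{align*}
f_\mu(-c_1)&=A_\mu\prod_j
\frac{[x_j+c_1-\delta]}{[x_j+c_1+(\mu_j-1)\delta]}
=A_\mu(x,y;c-\ep_1\delta),\\
h_\nu(-c_1)&=B_\nu\prod_l\frac{[y_l-c_1+\nu_l\delta]}{[y_l-c_1]}
=B_\nu(x,y;c-\ep_1\delta).
\end{align*}
Therefore
\begin{equation}\label{eq:value}
D_N(x,y;c-\ep_1\delta)=F(-c_1)=0.
\end{equation}
The induction is finished, and Theorem \ref{thm:main} is proved.

\begin{rem}\rm
The proof does not depend on where $F$ comes from, but this is easy to
describe. Adjoin to \eqref{eq:main} a variable $x_0=t$ with parameter
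$a_0=-\delta$; the balancing condition becomes \eqref{eq:off}. The factor
$[-\delta]_{\mu_0}$ forces $\mu_0\in\{0,1\}$. On the left, the terms with
$\mu_0=0$ are the $f_\mu$, and those with $\mu_0=1$ are the $-g_\mu$. On
the right, the terms are the $h_\nu$. So $F$ is the difference of the two
sides in dimensions $(m+1,n)$, at a value of $a_0$ for which the shifted
factorials containing $t$ collapse to single brackets.
\end{rem}

\begin{rem}\rm
The subset identity \cite[Theorem 1.3]{KN}, which Kajihara and Noumi
extract from the determinant, is recovered as a special case. Take $m=n$,
$a_i=b_k=-\delta$, $x_i=-z_i$ and $y_k=-w_k-\delta$. Only multi-indices with
entries $0$ and $1$ contribute, and after cancelling $(-1)^N$ the identity
\eqref{eq:main} states that
\[
\sum_{I\subset\{1,\ldots,n\},\,|I|=N}\
\prod_{i\in I,\,j\notin I}\frac{[z_i-z_j+\delta]}{[z_i-z_j]}\
\prod_{i\in I}\prod_{k}\frac{[z_i+w_k]}{[z_i+w_k+\delta]}
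\]
is unchanged when $z$ and $w$ are interchanged.
\end{rem}

\end{document}
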